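\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\ve}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\RE}{\mathrm{S}}
\newcommand{\lv}[2]{#1^{(#2)}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{\textbf{A direct product theorem for bounded-round\\ number-on-the-forehead communication complexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

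\begin{document}
\maketitle

\begin{abstract}
A direct product theorem says that $k$ instances of a problem cannot all be solved, except with probability exponentially small in $k$, unless the resources grow in proportion to $k$. Such theorems are known for all problems in two-party communication. We prove one for three parties in the number-on-the-forehead model, where the usual information theoretic arguments break down. Let $\D^{(t),\mu}_{\ve}(f)$ be the communication needed to solve a relation $f$ with $t$ messages and error $\ve$ under the distribution $\mu$. For every three-party relation $f$, every product distribution $\mu$ and every $k,t\ge1$ we show
\[
\D^{(t),\mu^k}_{1-2^{-\eta k}}(f^k)\;\ge\;k\left(\frac{\eta}{8}\,\D^{(t),\mu}_{1/3}(f)^{1/t}-1\right),\qquad \eta=2^{-O(t)}.
\]
So for constantly many messages the cost per instance is polynomially related to the cost of a single instance. There is no dependence on the input length.

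For any number $m$ of parties and any number of messages, we show that a corruption bound $b$ under a product distribution gives a direct product bound of order $k\,b^{1/(m-1)}$. The case $m=2$ is due to Beame, Pitassi, Segerlind and Wigderson. Finally, we show that the direct sum property fails badly for three parties if they are allowed private outputs.

The main tool is an entropic regularity lemma that the parties apply as the protocol runs. It prevents a message from revealing anything substantial about the input that its sender cannot see.
\end{abstract}

\section{Introduction}

Does solving $k$ independent instances of a problem take $k$ times the resources needed for one? A \emph{direct sum} theorem gives a lower bound of this kind for constant success probability. A \emph{direct product} theorem gives it even when the success probability may be exponentially small in $k$. It is called \emph{strong} when the bound per instance matches the cost of one instance up to a constant factor.

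For two-party randomized communication these questions are now well understood. Jain, Radhakrishnan and Sen~\cite{JRS03} proved a direct sum theorem for bounded-round protocols under product distributions, and Braverman and Rao~\cite{BR14} handled all distributions. Jain~\cite{Jain15} proved a strong direct product theorem for one-way protocols. Jain, Pereszl\'enyi and Yao~\cite{JPY12} extended it to any constant number of messages. For unboundedly many messages there are the theorems of Barak, Braverman, Chen and Rao~\cite{BBCR13} and of Braverman, Rao, Weinstein and Yehudayoff~\cite{BRWY13}. Recently Gao, Yao and Zhou~\cite{GYZ26} obtained a direct sum theorem that loses only a factor $\log k$. All of these results rest on information theory; see~\cite{Bra22} for a survey.

Much less is known in the \emph{number-on-the-forehead} model of Chandra, Furst and Lipton~\cite{CFL83}, in which each party sees every input but one. The known direct product theorems there come from discrepancy and its relatives~\cite{BNS92}. Viola and Wigderson~\cite{VW08} proved one for functions having small correlation with cheap protocols, and Sherstov~\cite{She12} proved one for set disjointness. The theorems of Beame, Pitassi, Segerlind and Wigderson~\cite{BPSW06} for the corruption bound, and of Jain, Klauck and Nayak~\cite{JKN08} for the subdistribution bound, concern two parties. On the other side, Aharoni and Kushilevitz~\cite{AK14} showed that deterministic protocols can save communication by adding together messages that belong to different instances. We know of no earlier result in this model that bounds the cost per instance from below by a power of the cost of one instance, for arbitrary problems.

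We prove such a result for three parties. Let $f\subseteq\X\times\Y\times\Z\times\Out$ be a relation. On input $(x,y,z)$, Alice sees $(y,z)$, Bob sees $(x,z)$ and Charlie sees $(x,y)$. They write $t$ messages on a blackboard, which must then determine an output $o$ with $(x,y,z,o)\in f$. Let $\D^{(t),\mu}_\ve(f)$ be the least communication of a deterministic protocol that errs with probability at most $\ve$ under $\mu$.

\begin{theorem}\label{thm:main}
Let $f\subseteq\X\times\Y\times\Z\times\Out$ be a relation on finite sets and let $\mu$ be a product distribution on $\X\times\Y\times\Z$. Let $\ve\in(0,1)$, let $k,t\ge1$ be integers, and put $\eta\defeq\ve^2/(576\cdot30^t)$. Then
\[
\D^{(t),\mu^k}_{1-2^{-\eta k}}(f^k)\;\ge\;k\left(\frac{\eta}{8}\,\D^{(t),\mu}_{\ve}(f)^{1/t}-1\right).
\]
\end{theorem}

The proof preserves the order in which the parties speak. It also applies when only a $1-\ve/4$ fraction of the $k$ answers has to be correct. Write $\mathrm{R}^{(t),\mathrm{pub}}_\ve$ for public-coin complexity with worst case error $\ve$. Fixing the public coins gives the following.

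\begin{cor}
Fix $t$. If $\D^{(t),\mu}_{1/3}(f)\ge d$ for some product distribution $\mu$, and $d$ exceeds a constant depending on $t$, then $\mathrm{R}^{(t),\mathrm{pub}}_{1-2^{-\Omega(k)}}(f^k)=\Omega(k\,d^{1/t})$ for all $k$.
\end{cor}

Theorem~\ref{thm:main} falls short of a full analogue of~\cite{JPY12} in two ways: it needs a product distribution, and it has the exponent $1/t$. We do not know if either is necessary.

Our second result allows any number of parties and messages. In return, the hardness of one instance must be witnessed by the corruption bound.

\begin{theorem}\label{thm:corruption}
Let $m\ge2$, let $f:\X_1\times\cdots\times\X_m\to\Out$ be a function, and let $\mu$ be a product distribution. Fix $o\in\Out$ and put $F\defeq f^{-1}(o)$ and $p\defeq\mu(F)$. Let $\ve\in(0,1)$, and suppose that $\mu(S\cap F)\le(1-\ve)\mu(S)$ for every cylinder intersection $S$ with $\mu(S)\ge2^{-b}$. Let $q\ge1$ be an integer with
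\[
2\ve m\,q^{m-1}+\log(2/\ve)\le b .
\]
Then every $m$-party protocol with communication at most $\ve pqk/8$ computes $f^k$ with probability at most $2e^{-\ve pk/8}$ under $\mu^k$.
\end{theorem}

For constant $\ve$ and $p$ and large $b$ the bound is $\Omega(k\,b^{1/(m-1)})$. For $m=2$ this is the strong direct product theorem for corruption of~\cite{BPSW06}.

In Theorem~\ref{thm:main} the output is read from the blackboard, as is customary. This convention cannot be dropped. In a \emph{task with private outputs}, each party may in addition produce an output that depends on the blackboard and on what that party sees.

\begin{theorem}\label{thm:private}
For every $n\ge2$ there is a three-party task with private outputs such that:
\begin{enumerate}
\item under the uniform distribution, a protocol with communication $c$ solves one instance with probability at most $3n\,2^{c-n}$;
\item a public-coin protocol with a single message of $2n+3$ bits solves $n$ instances with probability at least $0.98$, on every input.
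\end{enumerate}
\end{theorem}

\subsection*{Our techniques}

We follow the outline of~\cite{JPY12}. We condition on success, find a coordinate in which every message nearly satisfies the right Markov condition, and simulate the messages one by one. The Markov condition is the difficult step. With two parties it follows from the independence of the inputs given the transcript and suitable public variables. With three parties every input is seen twice, so the other coordinates act as secret keys shared by pairs of parties. With such keys any function can be computed securely~\cite{BGW88}, so low information by itself implies nothing.

Here is a small example, in which $x_2$ and $y_2$ are bits. Charlie writes $g(x_1,y_1)\oplus x_2\oplus y_2$, Bob writes $x_2$, and Alice writes $y_2$. Given the first two messages, Alice's message reveals $g(x_1,y_1)$. She could not have produced it in a protocol for the first coordinate alone, because she does not see $x_1$. The remedy is for Charlie to publish the keys himself, together with his message.

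We do this in general. After each message, its sender publishes an extra random variable. It is chosen to minimize the mutual information between the two inputs that the sender sees, plus a small penalty for the information published. After that, no short continuation of the protocol can lower this mutual information by much. We show that once this holds for two of the three pairs of inputs, a short message from the party who sees the third pair says almost nothing about the remaining input. Each extra variable must be short on the scale of the earlier ones, and this causes the exponent $1/t$.

We still have to pass from whole inputs to single coordinates. For this we also measure the mutual information after revealing random subsets of the coordinates of each input. It is essential that the three subsets are chosen independently.

Regularizing by conditioning appears in Tao's information theoretic regularity lemma~\cite{Tao06}. Our stability condition is an entropic relative of the spreadness used by Kelley, Lovett and Meka~\cite{KLM24}. Theorem~\ref{thm:corruption} has a different proof. It applies the triangle inequality for box norms (see Hatami~\cite{Hat10}) at each node of the protocol tree. The task in Theorem~\ref{thm:private} asks the parties to exhibit the other coordinates, an idea from the games of Feige and Verbitsky~\cite{FV02} and of H\k{a}z\l a, Holenstein and Rao~\cite{HHR16}.

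\subsubsection*{Organization}
Section~\ref{sec:prelim} fixes notation and recalls standard facts. Theorems~\ref{thm:main}, \ref{thm:corruption} and~\ref{thm:private} are proved in Sections~\ref{sec:main}, \ref{sec:corruption} and~\ref{sec:private}, which are independent of one another.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Information theory}

Logarithms are in base $2$, and $[k]\defeq\{1,\dots,k\}$. Random variables take finitely many values, and juxtaposition denotes tuples. We write $\Hh$ for entropy, $\I(X;Y|\Gamma)$ for conditional mutual information and $\RE(P\|Q)$ for relative entropy. Given a joint distribution $P$, we write $P_X$ for the law of $X$ and $P_{X|\Gamma}$ for its law given $\Gamma$. We use the chain rules and the monotonicity of these quantities freely; see~\cite{CT91}.

\begin{fact}\label{fact:inter}
For all random variables $X,Y,M,\Gamma$,
\[
\I(X;Y|\Gamma M)-\I(X;Y|\Gamma)=\I(X;M|\Gamma Y)-\I(X;M|\Gamma).
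\]
Hence this difference is symmetric in $X,Y,M$, and it is at most $\Hh(M|\Gamma)$.
\end{fact}

\begin{fact}\label{fact:product}
If $Q$ is a product distribution, then $\I(X;Y)\le\RE(P_{XY}\|Q)$.
\end{fact}

\begin{fact}\label{fact:pinsker}
For every event $E$ we have $|P(E)-Q(E)|\le\sqrt{\RE(P\|Q)}$.
\end{fact}

\begin{fact}\label{fact:plus}
$\E_{x\leftarrow P}\max\{0,\log(P(x)/Q(x))\}\le\RE(P\|Q)+1$.
\end{fact}

\subsection*{Communication complexity}

With $m$ parties the input is $(x_1,\dots,x_m)$, and the \emph{view} of party $l$ consists of all entries except $x_l$. In a deterministic protocol the parties write bits on a blackboard. The contents of the blackboard determine who writes next and, at the end, the output. Each bit is a function of the blackboard and the writer's view. The communication is the largest number of bits written. In a $t$-message protocol the bits are grouped into $t$ messages, whose senders are fixed in advance. A public-coin protocol is a distribution over deterministic ones.

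A \emph{cylinder} is a set of inputs in which membership does not depend on some $x_l$. A \emph{cylinder intersection} is an intersection of cylinders. A \emph{product distribution} makes $x_1,\dots,x_m$ independent.

In the problem $f^k$ there are $k$ inputs to $f$, party $l$ misses the $l$-th entry of each, and all $k$ outputs must be correct. The distribution $\mu^k$ draws the $k$ inputs independently from $\mu$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first set up notation and prove four lemmas. Throughout, $X=X_1\cdots X_k$, $Y=Y_1\cdots Y_k$ and $Z=Z_1\cdots Z_k$ are jointly distributed inputs to $f^k$.

Draw a subset of $[k]$ by choosing $\rho\in[1/4,3/4]$ uniformly and then including each element independently with probability $\rho$. Let $A,B,C$ be three independent subsets drawn in this way, each with its own $\rho$. They are independent of the inputs and of all messages. We use three levels of knowledge about $X$:
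\[
\lv X0\defeq\text{a constant},\qquad \lv X1\defeq(A,X_A),\qquad \lv X2\defeq X .
\]
Define $\lv Yb$ using $B$, and $\lv Zc$ using $C$, in the same way. Put $\Gamma^{abc}\defeq\lv Xa\lv Yb\lv Zc$. Since $A$ is independent of everything else, conditioning on both $X$ and $\lv X1$ is the same as conditioning on $X$, and likewise for $Y$ and $Z$.

For a random variable $T$ such that $(A,B)$ is independent of $XYT$, define
\[
G_{XY}(T)\defeq\sum_{a,b\in\{0,1\}}\I(X;Y|\lv Xa\lv YbT).
\]
Define $G_{XZ}$ and $G_{YZ}$ symmetrically. For a transcript $T$ and $a,b,c\in\{0,1\}$, let
\[
\sigma^{abc}(T)\defeq\I(X;Y|\Gamma^{ab2}T)-\I(X;Y|\Gamma^{abc}T),\qquad
\sigma(T)\defeq\max_{a,b,c\in\{0,1\}}|\sigma^{abc}(T)| .
\]
By Fact~\ref{fact:inter}, $\sigma(T)$ is unchanged when the roles of the three inputs are permuted. By definition,
\begin{equation}\label{eq:levels}
|G_{XY}(T\lv Zc)-G_{XY}(TZ)|\le4\sigma(T)\qquad\text{for }c\in\{0,1\}.
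\end{equation}

The first lemma provides the extra variable that a sender publishes.

\begin{lemma}\label{lem:regular}
Let $T$ be jointly distributed with $XY$, and let $L,u>0$. There is a random variable $U$, generated from $XYT$ with fresh randomness, such that:
\begin{enumerate}
\item $G_{XY}(TU)\le G_{XY}(T)$ and $\I(U;XY|T)\le L\,G_{XY}(T)$;
\item for every $V$ such that $(A,B)$ is independent of $XYTUV$,
\[
G_{XY}(TUV)\ge G_{XY}(TU)-\frac{\I(V;XY|TU)}{L}-u .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $U$ generated from $XYT$, let $\Phi(U)\defeq G_{XY}(TU)+\I(U;XY|T)/L$. A constant $U$ gives the value $G_{XY}(T)$. So we can choose $U$ with $\Phi(U)\le G_{XY}(T)$ and $\Phi(U)\le\inf\Phi+u$. Both terms of $\Phi$ are nonnegative, which gives the first item.

The value of $\Phi$ depends only on the joint law of its argument with $XYT$. Every such law arises from a variable generated from $XYT$. Therefore $\Phi(UV)\ge\inf\Phi\ge\Phi(U)-u$, however $V$ was produced. Expanding $\I(UV;XY|T)$ by the chain rule gives the second item.
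\end{proof}

Call $M$ a \emph{message of Alice after $T$} if $\I(M;X|YZT)=0$. For such a message put
\[
\lambda^{abc}\defeq\I(X;M|\Gamma^{abc}T)\qquad(a\in\{0,1\},\ b,c\in\{0,1,2\}).
\]
Note that $\lambda^{a22}=0$. The \emph{leakage} of $M$ is $\lambda^{011}$. Messages of Bob and Charlie, and their leakage, are defined symmetrically. By Fact~\ref{fact:inter}, for $a,b\in\{0,1\}$ and $c\in\{0,1,2\}$,
\begin{equation}\label{eq:step}
\I(X;Y|\Gamma^{abc}TM)=\I(X;Y|\Gamma^{abc}T)+\lambda^{a2c}-\lambda^{abc}.
\end{equation}
From now on, sums over levels run over $\{0,1\}$. Summing Eq.~\eqref{eq:step} gives
\begin{equation}\label{eq:stepG}
G_{XY}(TM\lv Zc)=G_{XY}(T\lv Zc)+2\sum_a\lambda^{a2c}-\sum_{a,b}\lambda^{abc}.
\end{equation}
Taking $c=2$ shows that a message of Alice never increases $G_{XY}(TZ)$. By symmetry, neither does a message of Bob.

The next lemma is the heart of the proof. It says that a message which does not lower $G_{XY}$ or $G_{XZ}$ has small leakage.

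\begin{lemma}\label{lem:leak}
Let $M$ be a message of Alice after $T$, and let $\sigma(T)\le s$. Suppose that for all $b,c\in\{0,1,2\}$,
\begin{equation}\label{eq:stable}
G_{XY}(TM\lv Zc)\ge G_{XY}(TZ)-8s,\qquad
G_{XZ}(TM\lv Yb)\ge G_{XZ}(TY)-8s .
\end{equation}
Then the leakage of $M$ is at most $28s$, and $\sigma(TM)\le29s$. Moreover
\[
G_{XY}(TM)\le G_{XY}(T)+16s,\qquad G_{XZ}(TM)\le G_{XZ}(T)+16s .
\]
\end{lemma}

\begin{proof}
Take $c=2$ in Eq.~\eqref{eq:stepG} and in the first hypothesis. Do the same with the roles of $Y$ and $Z$ exchanged. This gives
\begin{equation}\label{eq:eight}
\sum_{a,b}\lambda^{ab2}\le8s,\qquad\sum_{a,c}\lambda^{a2c}\le8s .
\end{equation}
Now fix $c\in\{0,1\}$. By the first hypothesis and Eqs.~\eqref{eq:stepG}, \eqref{eq:levels} and~\eqref{eq:eight},
\[
G_{XY}(TZ)-8s\;\le\;G_{XY}(TM\lv Zc)\;\le\;G_{XY}(TZ)+4s+16s-\sum_{a,b}\lambda^{abc}.
\]
All the $\lambda^{abc}$ are nonnegative, so $\lambda^{abc}\le28s$ for all $a,b,c\in\{0,1\}$. This includes the leakage. Two applications of Eq.~\eqref{eq:step} give
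\[
\sigma^{abc}(TM)-\sigma^{abc}(T)=\lambda^{abc}-\lambda^{ab2}-\lambda^{a2c}\in[-16s,\,28s],
\]
so $\sigma(TM)\le29s$. Finally, Eq.~\eqref{eq:stepG} with $c=0$ and Eq.~\eqref{eq:eight} bound $G_{XY}(TM)$. The bound on $G_{XZ}(TM)$ is symmetric.
\end{proof}

The third lemma takes the place of the chain rule when we sum over coordinates. Write $A+i$ for $A\cup\{i\}$ and $A-i$ for $A\setminus\{i\}$.

\begin{lemma}\label{lem:sum}
Let $h$ be a nonnegative function of three subsets of $[k]$ that is nondecreasing in its first argument. For each of the four choices of signs attached to $B$ and $C$,
\[
\sum_{i=1}^k\E\big[h(A+i,B\pm i,C\pm i)-h(A-i,B\pm i,C\pm i)\big]\le32\,\E\big[h([k],B,C)\big].
\]
\end{lemma}

\begin{proof}
Given the value of $\rho$, each element is included with probability at least $1/4$ and excluded with probability at least $1/4$. So $\Pr[B\pm i=S]\le4\Pr[B=S]$ for every set $S$, and the same holds for $C$. The differences being summed are nonnegative, and $A,B,C$ are independent. We may therefore replace $B\pm i$ and $C\pm i$ by $B$ and $C$ at the cost of a factor $16$.

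Fix $B$ and $C$. Let $\phi(\rho)$ be the expectation of $h(A,B,C)$ when $A$ has parameter $\rho$. Differentiating in the $k$ inclusion probabilities gives the Margulis--Russo formula
\[
\phi'(\rho)=\sum_i\E\big[h(A+i,B,C)-h(A-i,B,C)\,\big|\,\rho\big].
\]
Its average over $\rho\in[1/4,3/4]$ is $2(\phi(3/4)-\phi(1/4))$, which is at most $2h([k],B,C)$.
\end{proof}

The last lemma turns approximate Markov conditions into a protocol. It uses standard rejection sampling, as in~\cite{JRS03,JPY12}.

\begin{lemma}\label{lem:simulate}
Fix the senders of $t$ messages. Let $P$ be a joint distribution of an input $W\in\X\times\Y\times\Z$ and random variables $R,M_1,\dots,M_t$. Put $T_j\defeq M_1\cdots M_j$, and let $W^j$ be the part of $W$ seen by the $j$-th sender. Suppose that
\[
\E_R\RE(P_{W|R}\|\mu)+\sum_{j=1}^t\I(M_j;W|W^jRT_{j-1})\le\frac{\ve^2}{16},\qquad\I(T_t;W|R)\le K .
\]
Suppose also that some function of $RT_t$ is a correct output for $W$ with probability at least $1-\ve/4$. Then $\D^{(t),\mu}_\ve(f)\le2t\kappa$, where $\kappa\defeq\lceil4(K+t)/\ve\rceil$.
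\end{lemma}

\begin{proof}
Let $p_j$ be the law of $M_j$ given $W^jRT_{j-1}$, and let $q_j$ be its law given $RT_{j-1}$. On conditions of probability zero, choose $q_j$ arbitrarily and put $p_j=q_j$. Define a distribution $Q$ by drawing $R$ from $P_R$, drawing $W$ independently from $\mu$, and then drawing each $M_j$ from $p_j$. By the chain rule, $\RE(P\|Q)$ is the left side of the first hypothesis. By Fact~\ref{fact:pinsker}, $P$ and $Q$ differ by at most $\ve/4$ on every event.

Let $r_j\defeq p_j(M_j)/q_j(M_j)$. Then
\[
\sum_j\E_P\log r_j=\sum_j\I(M_j;W^j|RT_{j-1})\le K .
\]
By Fact~\ref{fact:plus} and Markov's inequality, under $P$ some $r_j$ exceeds $2^\kappa$ with probability at most $(K+t)/\kappa\le\ve/4$. Let $E$ be the event that the output is correct and all $r_j\le2^\kappa$. Then $P(E)\ge1-\ve/2$, so $Q(E)\ge1-3\ve/4$.

On input $W\sim\mu$, the parties draw $R$ with public coins. For the $j$-th message they publicly draw $2^{2\kappa}$ independent samples from $q_j$. The sender knows $p_j$, and accepts a sample $v$ with probability $\min\{1,2^{-\kappa}p_j(v)/q_j(v)\}$. The sender then writes the index of the first accepted sample, or the index $1$ if there is none. The sample with that index is taken as $M_j$. This costs $2\kappa$ bits.

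Each sample is accepted with probability at most $2^{-\kappa}$. So a value $v$ with $p_j(v)\le2^\kappa q_j(v)$ is selected with probability at least
\[
2^{-\kappa}p_j(v)\sum_{l=0}^{2^{2\kappa}-1}(1-2^{-\kappa})^l\;\ge\;p_j(v)\big(1-e^{-2^\kappa}\big)\;\ge\;p_j(v)\Big(1-\frac{\ve}{4t}\Big).
\]
Each outcome in $E$ therefore occurs with at least $1-\ve/4$ times its probability under $Q$. The protocol succeeds with probability at least $(1-\ve/4)(1-3\ve/4)\ge1-\ve$. Fixing all the coins makes it deterministic.
\end{proof}

We can now prove the main theorem, which we state again.

\begin{maintheorem}
Let $f$ be a three-party relation, $\mu$ a product distribution, $\ve\in(0,1)$, $k,t\ge1$ and $\eta=\ve^2/(576\cdot30^t)$. Then
\[
\D^{(t),\mu^k}_{1-2^{-\eta k}}(f^k)\;\ge\;k\left(\frac{\eta}{8}\,\D^{(t),\mu}_{\ve}(f)^{1/t}-1\right).
\]
\end{maintheorem}

\begin{proof}
Let $\Pi$ be a deterministic $t$-message protocol with communication at most $\gamma k$, where $\gamma\ge1$. Suppose that, with probability at least $2^{-\eta k}$ under $\mu^k$, at least $(1-\ve/4)k$ of its answers are correct. Put
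\[
\theta\defeq8\gamma/\eta,\qquad u\defeq\eta k .
\]
We show that $\D^{(t),\mu}_\ve(f)\le\theta^t$. The theorem follows by taking $\gamma$ to be the larger of $1$ and the communication divided by $k$.

Let $\nu$ be $\mu^k$ conditioned on the event above, so that $\RE(\nu\|\mu^k)\le u$. From here on $XYZ\sim\nu$. Let $N_1,\dots,N_t$ be the messages of $\Pi$. The following claim is proved afterwards.

\begin{claim}\label{claim:augment}
There are random variables $M_1,\dots,M_t$ with the following properties, where $T_j\defeq M_1\cdots M_j$. Each $M_j$ contains $N_j$ and is a message of the $j$-th sender after $T_{j-1}$. The leakages of the $M_j$ sum to at most $30^tu$, and
\[
\I(T_t;XYZ)\le11\gamma k\,\theta^{t-1}.
\]
\end{claim}

Choose $i\in[k]$ uniformly and independently of everything else, and put
\[
W\defeq X_iY_iZ_i,\qquad R\defeq\big(i,\ A-i,\ B-i,\ C-i,\ X_{A-i},\ Y_{B-i},\ Z_{C-i}\big).
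\]
We check the hypotheses of Lemma~\ref{lem:simulate}. The $i$-th answer of $\Pi$ is a function of $RT_t$, and it is correct with probability at least $1-\ve/4$.

Suppose Alice is the $j$-th sender. For fixed sets $A',B',C'$ let
\[
h(A',B',C')\defeq\I(M_j;X_{A'}|Y_{B'}Z_{C'}T_{j-1}).
\]
By the chain rule,
\[
\I(M_j;W|W^jRT_{j-1})=\E\big[h(A+i,B+i,C+i)-h(A-i,B+i,C+i)\big].
\]
The leakage of $M_j$ is $\E[h([k],B,C)]$. By Lemma~\ref{lem:sum}, the displayed quantity is at most $32/k$ times the leakage. The other senders are symmetric, so
\begin{equation}\label{eq:markov}
\sum_{j=1}^t\I(M_j;W|W^jRT_{j-1})\le32\cdot30^t\eta .
\end{equation}

Next, let $T$ be either a constant or $T_t$. Now let $h(A',B',C')$ be the relative entropy of the law of $X_{A'}Y_{B'}Z_{C'}$ given $T$ with respect to the corresponding marginal of $\mu^k$, averaged over $T$. This function is nondecreasing in all three arguments. Its largest value is $\RE(\nu\|\mu^k)+\I(T;XYZ)$. By the chain rule,
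\[
\E_R\RE(P_{W|R}\|\mu)+\I(T;W|R)=\E\big[h(A+i,B+i,C+i)-h(A-i,B-i,C-i)\big].
\]
Change the three arguments one at a time and apply Lemma~\ref{lem:sum} to each change. This bounds the right side by $96(u+\I(T;XYZ))/k$. The two choices of $T$ give
\begin{equation}\label{eq:cost}
\E_R\RE(P_{W|R}\|\mu)\le96\eta,\qquad
\I(T_t;W|R)\le96(\eta+11\gamma\theta^{t-1})\le144\,\eta\,\theta^t .
\end{equation}

We have $96\eta+32\cdot30^t\eta\le36\cdot30^t\eta=\ve^2/16$. By Eqs.~\eqref{eq:markov} and~\eqref{eq:cost}, Lemma~\ref{lem:simulate} applies with $K=144\eta\theta^t$. It yields
\[
\D^{(t),\mu}_\ve(f)\le\frac{8t(K+t)}{\ve}+2t\le\frac{2t\ve}{30^t}\,\theta^t+\frac{10t^2}{\ve}\le\frac{\theta^t}{15}+\frac{\theta}{2}\le\theta^t ,
\]
where we used $\theta\ge4608\cdot30^t/\ve^2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:augment}]
Put
\[
L_j\defeq\theta^{t-j},\qquad s_j\defeq30^ju,\qquad h_j\defeq\Hh(N_j|N_1\cdots N_{j-1}).
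\]
Then $\sum_jh_j\le\gamma k$ and $4s_t\le k$. Let $T_0$ be a constant. Given $T_{j-1}$, apply Lemma~\ref{lem:regular} to the two inputs seen by the $j$-th sender, with $T=T_{j-1}N_j$ and parameters $L_j,u$. Call the resulting variable $U_j$, and set $M_j\defeq N_jU_j$. This is a message of the $j$-th sender.

We prove by induction on $j$ that
\begin{equation}\label{eq:invariant}
\sigma(T_j)\le s_j,\qquad G(T_j)\le4(h_1+\cdots+h_j)+4s_j\le5\gamma k,
\end{equation}
where $G$ is any of $G_{XY},G_{XZ},G_{YZ}$. Along the way we prove, for $j\ge1$, that
\begin{equation}\label{eq:length}
\I(M_j;XYZ|T_{j-1})\le h_j+5\gamma kL_j
\end{equation}
and that $M_j$ has leakage at most $28s_{j-1}$.

\medskip\noindent\emph{The case $j=0$.}
Under $\mu^k$, the inputs $X$ and $Y$ are independent given $\Gamma^{abc}$, for all $a,b\in\{0,1\}$ and $c\in\{0,1,2\}$. By Fact~\ref{fact:product} and the chain rule, under $\nu$ we have
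\[
0\le\I(X;Y|\Gamma^{abc})\le\RE(\nu\|\mu^k)\le u .
\]
The same holds for the other two pairs. So $\sigma(T_0)\le u$ and $G(T_0)\le4u$.

\medskip\noindent\emph{The sender's own pair.}
Let $j\ge1$. By symmetry, assume that Alice is the $j$-th sender. By Lemma~\ref{lem:regular} and Fact~\ref{fact:inter},
\[
G_{YZ}(T_j)\le G_{YZ}(T_{j-1}N_j)\le G_{YZ}(T_{j-1})+4h_j\le5\gamma k .
\]
This gives Eq.~\eqref{eq:invariant} for $G_{YZ}$. Lemma~\ref{lem:regular} also gives
\[
\I(U_j;XYZ|T_{j-1}N_j)=\I(U_j;YZ|T_{j-1}N_j)\le5\gamma kL_j,
\]
and Eq.~\eqref{eq:length} follows.

\medskip\noindent\emph{The other two pairs.}
We verify Eq.~\eqref{eq:stable} for $T=T_{j-1}$, $M=M_j$ and $s=s_{j-1}$. Let $\tau<j$ be the index of Charlie's most recent message, with $\tau=0$ if he has not spoken. We first show that
\begin{equation}\label{eq:since}
G_{XY}(T_j\lv Zc)\ge G_{XY}(T_\tau)-4u\qquad\text{for }c\in\{0,1,2\}.
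\end{equation}
For $\tau=0$ the right side is not positive, so this is clear.

For $\tau\ge1$, use the second item of Lemma~\ref{lem:regular} for $U_\tau$, with $V\defeq M_{\tau+1}\cdots M_j\lv Zc$. This choice is allowed because $(A,B)$ is independent of $C$, of the inputs and of the messages. By Eq.~\eqref{eq:invariant},
\[
\I(Z;XY|T_\tau)=\I(X;Z|T_\tau)+\I(Y;Z|XT_\tau)\le G_{XZ}(T_\tau)+G_{YZ}(T_\tau)+\sigma(T_\tau)\le11\gamma k .
\]
We have $\sum_{l>\tau}L_l\le2L_\tau/\theta$, and $L_\tau/\theta\ge1$ since $\tau<t$. So Eq.~\eqref{eq:length} gives
\begin{align*}
\I(V;XY|T_\tau)&\le\I(Z;XY|T_\tau)+\sum_{l=\tau+1}^j\I(M_l;XYZ|T_{l-1})\\
&\le12\gamma k+10\gamma kL_\tau/\theta\;\le\;22\gamma kL_\tau/\theta\;\le\;3uL_\tau .
\end{align*}
Lemma~\ref{lem:regular} now gives Eq.~\eqref{eq:since}.

The messages $M_{\tau+1},\dots,M_{j-1}$ belong to Alice and Bob. By the remark after Eq.~\eqref{eq:stepG}, we have $G_{XY}(T_{j-1}Z)\le G_{XY}(T_\tau Z)$. Combining this with Eqs.~\eqref{eq:since} and~\eqref{eq:levels},
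\[
G_{XY}(T_j\lv Zc)\ge G_{XY}(T_\tau Z)-4s_\tau-4u\ge G_{XY}(T_{j-1}Z)-8s_{j-1}.
\]
This is the first half of Eq.~\eqref{eq:stable}. The second half follows in the same way from Bob's most recent message.

By Lemma~\ref{lem:leak}, the leakage of $M_j$ is at most $28s_{j-1}$, and $\sigma(T_j)\le29s_{j-1}\le s_j$. Also $G_{XY}$ and $G_{XZ}$ grow by at most $16s_{j-1}\le4(s_j-s_{j-1})$. This completes the induction.

\medskip
The leakages sum to at most $28u\sum_{j=0}^{t-1}30^j\le30^tu$. Summing Eq.~\eqref{eq:length} over $j$ gives $\I(T_t;XYZ)\le\gamma k+10\gamma k\theta^{t-1}\le11\gamma k\theta^{t-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:corruption}}\label{sec:corruption}

Consider a product distribution on a product of $m$ finite sets. For each $l\in[m]$, draw independent samples $x_l^1,\dots,x_l^q$ from the $l$-th marginal. Each $v\in[q]^m$ is a \emph{cell}, and it names the point $x^v\defeq(x_1^{v_1},\dots,x_m^{v_m})$. For a nonnegative function $g$, define the box norm
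\[
\|g\|\defeq\Big(\E\prod_{v\in[q]^m}g(x^v)\Big)^{1/q^m}.
\]
It is monotone in $g$. On $k$ independent instances it satisfies $\|g_1\otimes\cdots\otimes g_k\|=\prod_i\|g_i\|$. The next fact is standard, and we include its proof for completeness.

\begin{fact}\label{fact:holder}
For nonnegative functions $g_v$ we have $\E\prod_vg_v(x^v)\le\prod_v\|g_v\|$. Consequently $\E g\le\|g\|$ and $\|g+g'\|\le\|g\|+\|g'\|$ for nonnegative $g,g'$.
\end{fact}

\begin{proof}
Fix the samples in directions $2,\dots,m$. The expectation over the remaining samples factors as $\prod_{a\in[q]}J_a$, where $J_a$ comes from the cells with $v_1=a$. H\"older's inequality gives $\E\prod_aJ_a\le\prod_a(\E J_a^q)^{1/q}$. Here $\E J_a^q$ is the original expression with each $g_v$ replaced by $g_{(a,v_2,\dots,v_m)}$. Repeating this in the other directions proves the inequality.

For the first consequence, take all functions but one equal to $1$. For the second, expand the product defining $\|g+g'\|^{q^m}$ and bound each term.
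\end{proof}

When a set is split along a cylinder, the triangle inequality holds even for the $q$-th power of the norm.

\begin{lemma}\label{lem:split}
Let a deterministic protocol partition the inputs into the sets $S_1,\dots,S_N$ reaching its leaves. For every nonnegative $g$ we have $\|g\|^q\le\sum_{j=1}^N\|g\mathbf 1_{S_j}\|^q$.
\end{lemma}

\begin{proof}
By induction on the protocol tree, it suffices to treat one bit, written by party $1$ say. The bit splits $g$ as $g_0+g_1$, according to a condition on $(x_2,\dots,x_m)$. For fixed $x_1^1,\dots,x_1^q$, put
\[
\bar g(x_2,\dots,x_m)\defeq\prod_{a\in[q]}g(x_1^a,x_2,\dots,x_m),
\]
and define $\bar g_0,\bar g_1$ likewise. The condition does not involve $x_1$, so $\bar g=\bar g_0+\bar g_1$. Let $\|\cdot\|'$ be the box norm in the last $m-1$ directions. By definition,
\[
\|g\|^q=\Big(\E_{x_1^1,\dots,x_1^q}\big(\|\bar g\|'\big)^{q^{m-1}}\Big)^{1/q^{m-1}},
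\]
and the same holds for $g_0$ and $g_1$. The triangle inequality for $\|\cdot\|'$ and Minkowski's inequality give $\|g\|^q\le\|g_0\|^q+\|g_1\|^q$.
\end{proof}

Next we show that the corruption bound controls the box norm.

\begin{lemma}\label{lem:grid}
Under the hypotheses of Theorem~\ref{thm:corruption}, $\|\mathbf 1_F\|\le e^{-\ve/2}$.
\end{lemma}

\begin{proof}
Every cylinder intersection $S$, of any measure, satisfies
\begin{equation}\label{eq:corr}
\mu(S\cap F)\le(1-\ve)\mu(S)+\ve2^{-b}.
\end{equation}
Let $Q_s$ be the probability that $x^v\in F$ for all $v\in[s]^m$. We show by induction that $Q_s\le e^{-\ve s^m/2}$ for $0\le s\le q$. The case $s=q$ is the lemma. We have $Q_0=1$. Also $Q_1=\mu(F)\le1-\ve$, because the whole space is a cylinder intersection.

Let $1\le s<q$. Starting from $[s]^m$, add the $N\defeq(s+1)^m-s^m$ remaining cells of $[s+1]^m$ one at a time. Let $E$ be the event that all cells so far give points of $F$, and let $v$ be the next cell. Fix all samples except $x_1^{v_1},\dots,x_m^{v_m}$. Each earlier cell differs from $v$ in some direction, so $E$ becomes a cylinder intersection in these $m$ free samples.

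This cylinder intersection is empty unless all cells of $\prod_l([s]\setminus\{v_l\})$ give points of $F$. That event depends only on the fixed samples, and it has probability at most $Q_{s-1}$. So Eq.~\eqref{eq:corr} gives
\[
\Pr[E\text{ and }x^v\in F]\le(1-\ve)\Pr[E]+\ve2^{-b}Q_{s-1}.
\]
Iterating over the $N$ cells,
\[
Q_{s+1}\le(1-\ve)^NQ_s+2^{-b}Q_{s-1}.
\]
Put $\beta\defeq e^{-\ve(s+1)^m/2}$. Since $N\ge2$, the first term is at most $e^{-\ve N/2}\beta\le(1-\ve/2)\beta$. Since $(s+1)^m-(s-1)^m\le2mq^{m-1}$, the second term is at most $2^{-b}e^{\ve mq^{m-1}}\beta$. This is at most $(\ve/2)\beta$ by the choice of $q$. Hence $Q_{s+1}\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corruption}]
By fixing the coins we may assume the protocol is deterministic. Let its communication be $c\le\ve pqk/8$. Let $g$ indicate the inputs on which the protocol is correct and at least $pk/2$ of the $k$ instances lie in $F$.

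Consider a leaf $S$. If fewer than $pk/2$ of its answers equal $o$, then $g\mathbf 1_S=0$. Otherwise $g\mathbf 1_S$ is at most the indicator that some fixed set of at least $pk/2$ instances all lie in $F$. In both cases Lemma~\ref{lem:grid} gives $\|g\mathbf 1_S\|\le e^{-\ve pk/4}$. By Fact~\ref{fact:holder} and Lemma~\ref{lem:split},
\[
\E g\le\|g\|\le2^{c/q}e^{-\ve pk/4}\le e^{-\ve pk/8}.
\]
By the Chernoff bound, fewer than $pk/2$ instances lie in $F$ with probability at most $e^{-pk/8}$. Adding the two bounds proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:private}}\label{sec:private}

Let $N\defeq2^n$ and $\mathcal V\defeq\mathbb Z_N^n$. We need a bipartite graph that is fairly dense overall but sparse on small sets.

\begin{lemma}\label{lem:graph}
There is $E\subseteq\mathcal V\times\mathcal V$ with $|E|\ge|\mathcal V|^2/(2N^2)$ such that $|E\cap(S\times S')|\le3nN$ whenever $|S|,|S'|\le N$.
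\end{lemma}

\begin{proof}
Include each pair independently with probability $N^{-2}$. By Chebyshev's inequality, the first condition fails with probability at most $4/N^{2n-2}\le1/4$.

For the second condition it suffices to consider sets of size exactly $N$. Put $h\defeq3nN$. A fixed pair of such sets spans at least $h$ edges with probability at most
\[
\binom{N^2}{h}N^{-2h}\le(e/h)^h\le N^{-h}=2^{-3n^2N}.
\]
There are at most $2^{2n^2N}$ pairs of sets. So both conditions hold with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
The input $x$ is constant, and $y,z\in\mathbb Z_N$. So Alice sees both $y$ and $z$, Bob sees only $z$, and Charlie sees only $y$. The public output is a triple $(i,a,b)\in[n]\times\mathbb Z_N\times\mathbb Z_N$. Charlie privately outputs $v\in\mathcal V$, and Bob privately outputs $w\in\mathcal V$. The parties succeed if
\[
(v,w)\in E,\qquad v_i=y+a,\qquad w_i=z+b .
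\]

For the first item, fix the coins and a transcript. Then $(i,a,b)$ is fixed, $v$ is a function of $y$, and $w$ is a function of $z$. Each of these two functions takes at most $N$ values. A successful input $(y,z)$ can be recovered from the edge $(v,w)$. By Lemma~\ref{lem:graph}, each transcript therefore accounts for at most $3nN$ successful inputs. The success probability is at most $2^c\cdot3nN/N^2=3n2^{c-n}$.

For the second item, regard the $n$ instances as a pair $(\mathbf y,\mathbf z)\in\mathcal V\times\mathcal V$. The public coins list $8N^2=2^{2n+3}$ independent uniform pairs $(\mathbf a,\mathbf b)\in\mathcal V\times\mathcal V$. Each satisfies $(\mathbf y+\mathbf a,\mathbf z+\mathbf b)\in E$ with probability at least $1/(2N^2)$. So at least one does with probability at least $1-e^{-4}>0.98$, and Alice writes its index. For the $i$-th instance the public output is $(i,\mathbf a_i,\mathbf b_i)$, Charlie outputs $\mathbf y+\mathbf a$, and Bob outputs $\mathbf z+\mathbf b$. All $n$ instances are then solved.
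\end{proof}

\subsection*{Open problems}

\begin{enumerate}
\item Can the exponent $1/t$ in Theorem~\ref{thm:main} be replaced by an absolute constant? Does such a bound hold with no limit on the number of messages?
\item Does Theorem~\ref{thm:main} extend to more parties? Our proof would need a version of Lemma~\ref{lem:regular} for three or more inputs, with polynomial parameters.
\item What happens for three parties under distributions that are not product?
\end{enumerate}

\end{document}
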